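\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the Guillemin--Hezari theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained construction of two $1D$ semiclassical Schr\"odinger operators whose eigenvalues agree up to $\Oh(h^\infty)$, uniformly in the index, and whose ground state eigenvalues differ for every $h>0$. The first property comes from sliding an even bump along a flat well and integrating by parts. The second comes from comparing two Wronskians.
\end{abstract}

\maketitle

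\section{Introduction}

Let $V\in C^\infty(\R;\R)$ be independent of $h$ and tend to $\infty$ as $|x|\to\infty$, and let
\[
P_V=-h^2\frac{d^2}{dx^2}+V(x),\qquad h>0 .
\]
We take for granted only the following textbook facts (see \cite{BS,RS}). The spectrum of $P_V$ consists of simple eigenvalues $\lambda_1<\lambda_2<\cdots\to\infty$, which are given by the min-max principle. The eigenfunctions are smooth, lie in $H^1(\R)$ and can be taken real, and the first one can be taken strictly positive. We prove:

\begin{thm}
There are smooth potentials $V^\pm\geq0$, equal to $x^2$ outside a compact set, for which the eigenvalues $\lambda_j^\pm$ of $P_{V^\pm}$ have the following properties.
\begin{enumerate}
\item[(i)] For each integer $N\geq0$ there is a constant $C_N$ such that
\[
|\lambda_j^+-\lambda_j^-|\leq C_Nh^{2N}\qquad\text{for all } j\geq1 \text{ and } h>0 .
\]
\item[(ii)] $\lambda_1^+\neq\lambda_1^-$ for every $h>0$.
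\end{enumerate}
\end{thm}

Since $V^\pm\geq x^2-C$, only $\Oh(1/h)$ eigenvalues lie below a given energy. So (i) gives $\Tr f(P_{V^+})-\Tr f(P_{V^-})=\Oh(h^\infty)$ for all $f\in C_0^\infty(\R)$, and the two operators have the same semiclassical trace invariants. The theorem contains the main result of Guillemin and Hezari \cite{GH}. There the constant in (i) may depend on an upper bound for the eigenvalues, and (ii) may fail along a sequence $h_k\to0$.

The question has its origin in the Penrose--Lifshits mushrooms. These are pairs of plane domains which have the same wave invariants and differ by the reflection of one bump on the boundary (see the survey \cite{Z}). Fulling and Kuchment \cite{FK} used Hadamard's variational formula to show that such pairs need not be isospectral. In \cite[\S7]{C}, Colin de Verdi\`ere gave an analogous pair of potentials, deduced from the Bohr--Sommerfeld rules that their spectra agree up to $\Oh(h^\infty)$, and asked for a proof that the spectra are different. Guillemin and Hezari supplied one for two small bumps added to $x^2$. They combine Hadamard's formula with a Pr\"ufer analysis of Weber functions at $h=1$, and then use analyticity in $h$. West \cite{W} later applied Agmon-type upper and lower bounds for eigenfunctions to show that, for each $j$ and small $h$, the difference of the $j$-th eigenvalues lies between two exponentials. Both \cite{GH} and \cite{W} obtain the agreement up to $\Oh(h^\infty)$ by quoting Bohr--Sommerfeld rules to all orders or quantum Birkhoff normal forms (see \cite{C,GW}).

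Our proof needs no semiclassical calculus, special functions or analyticity. We keep the two bumps of \cite{C} and the use of Hadamard's formula from \cite{FK,GH,W}, and we add two observations. First, if the well has a flat bottom and the inner bump is even, then this bump can be carried to its mirror image by a translation. Parity then allows us to integrate by parts in Hadamard's formula as often as we like, which gives (i). Second, equality of the ground state eigenvalues would force two Wronskians to give contradictory information, which gives (ii) for all $h$ at once.

\subsection{Remarks}
\begin{itemize}
\item The theorem of \cite{GH} is an existence statement, and the pair we use to prove it is not the pair used there. The flat bottom is needed only for (i). Our proof of (ii) also covers the original pair; see Remark \ref{original}.
\item We do not recover West's lower bounds, or his separation of the excited states.
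\end{itemize}

\section{Proof of the theorem}

\begin{proof}
Fix a smooth even function $V_0\geq0$ with
\[
V_0(x)=0\quad\text{for } |x|\leq2,\qquad V_0(x)=x^2\quad\text{for } |x|\geq3 .
\]
Fix also $\alpha\in C_0^\infty(-1,1)$ and $\beta\in C_0^\infty(3,4)$, with values in $[0,1]$ and not identically zero, such that $\alpha$ is even. For $0\leq s\leq1$ and $-1\leq t\leq1$ put
\[
V_{s,t}(x)=V_0(x)+\alpha(x-t)+s\beta(x),\qquad V^\pm=V_{1,\pm1}.
\]
Part (ii) is Lemma \ref{ground} below, with $r=2$, $a(x)=\alpha(x-1)$ and $b=\beta$.

To prove (i), fix $j$ and $h$. Let $\lambda(s,t)$ be the $j$-th eigenvalue of $P_{V_{s,t}}$ and let $u=u_{s,t}$ be a corresponding real normalized eigenfunction. Hadamard's formula (Lemma \ref{hadamard}) gives
\begin{equation}\label{variation}
\partial_t\lambda=-\int\alpha'(x)\,u(x+t)^2\,dx,\qquad
\partial_s\lambda=\int\beta(x)\,u(x)^2\,dx .
\end{equation}
We distinguish two cases. In both, $C$ depends only on $\alpha$, $\beta$ and $N$.

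\smallskip
\emph{Case 1: $\lambda(1,t)\geq2$ for all $t$.} Here we slide the inner bump. We have $V_{1,t}(x+t)=\alpha(x)$ for $|x|<1$, and $\alpha'$ is odd. Lemma \ref{allowed}, applied to $u(\cdot+t)$ with $g=\alpha'$, therefore gives $|\partial_t\lambda(1,t)|\leq Ch^{2N}$. Hence $|\lambda(1,1)-\lambda(1,-1)|\leq2Ch^{2N}$.

\smallskip
\emph{Case 2: $\lambda(1,t_0)<2$ for some $t_0$.} Here we remove the outer bump. Since $V_{s,t}\leq V_{1,t_0}+1$, the min-max principle gives $\lambda(s,t)<3$ for all $s$ and $t$. Thus $V_{s,t}-\lambda(s,t)\geq1$ on $(3,4)$, and Lemma \ref{forbidden} with $g=\beta$ gives $|\partial_s\lambda|\leq Ch^{2N}$. The potentials $V_{0,1}$ and $V_{0,-1}$ are mirror images, so $\lambda(0,1)=\lambda(0,-1)$. Hence again $|\lambda(1,1)-\lambda(1,-1)|\leq2Ch^{2N}$.
\end{proof}

We prove Lemmas \ref{hadamard} and \ref{ground} now, and the two estimates in \S\ref{squares}. The first lemma is standard.

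\begin{lem}[Hadamard's formula]\label{hadamard}
Let $V_\tau$ be a family of potentials such that, for each $\tau$, the quotient $(V_\sigma-V_\tau)/(\sigma-\tau)$ converges uniformly to a bounded function $\dot V_\tau$ as $\sigma\to\tau$. Let $\lambda(\tau)$ be the $j$-th eigenvalue of $P_{V_\tau}$, with real normalized eigenfunction $u_\tau$. Then $\lambda'(\tau)=\int\dot V_\tau u_\tau^2\,dx$.
\end{lem}

\begin{proof}
By min-max, $|\lambda(\sigma)-\lambda(\tau)|\leq\|V_\sigma-V_\tau\|_\infty$. So the right side of
\[
\big(P_{V_\tau}-\lambda(\tau)\big)u_\sigma=\big(\lambda(\sigma)-\lambda(\tau)\big)u_\sigma-(V_\sigma-V_\tau)u_\sigma
\]
tends to $0$ in $L^2$ as $\sigma\to\tau$. As $\lambda(\tau)$ is simple and isolated, it follows that $u_\sigma\to u_\tau$ in $L^2$ for a suitable choice of signs. The left side is orthogonal to $u_\tau$. Take the inner product with $u_\tau$, divide by $\sigma-\tau$ and let $\sigma\to\tau$.
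\end{proof}

The next lemma is a comparison argument in the manner of Sturm. We write $\check f(x)=f(-x)$ and $[f,g]=f'g-fg'$.

\begin{lem}\label{ground}
Let $V_0$ be any smooth even potential tending to $\infty$, and let $r>0$. Let $a\in C_0^\infty(0,r)$ and $b\in C_0^\infty(r,\infty)$ be nonnegative and not identically zero. Then for every $h>0$ the potentials $V_0+a+b$ and $V_0+\check a+b$ have different ground state eigenvalues.
\end{lem}

\begin{proof}
Suppose that the eigenvalues are equal, and let $u>0$ and $v>0$ be the respective ground states. Then $\check v$ is a ground state for $V_0+a+\check b$, and the eigenvalue equations give
\begin{equation}\label{wronskians}
h^2[u,v]'=(a-\check a)\,uv,\qquad h^2[u,\check v]'=(b-\check b)\,u\check v .
\end{equation}
Both Wronskians are integrable, and they are constant near $+\infty$ and near $-\infty$. So they vanish there.

By the first equation, $[u,v]$ is zero for $|x|\geq r$, nonincreasing on $[-r,0]$, nondecreasing on $[0,r]$, and negative at $0$. Since $(u/v)'=[u,v]/v^2$, there are constants $c_\pm$ with
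\begin{equation}\label{constants}
u=c_\pm v\quad\text{for } \pm x\geq r,\qquad c_+<c_- .
\end{equation}
By the second equation, $[u,\check v]$ is equal on $[-r,r]$ to the nonzero constant $-h^{-2}\int\check b\,u\check v\,dx$. Evaluating it at $\pm r$ by means of \eqref{constants}, we get
\[
c_+[v,\check v](r)=c_-[v,\check v](-r)\neq0 .
\]
But $[v,\check v](x)=v'(x)v(-x)+v(x)v'(-x)$ is an even function. Hence $c_+=c_-$, which contradicts \eqref{constants}.
\end{proof}

\begin{rem}\label{original}
The potentials in \cite{GH} have the form $x^2+a(-x)+b(\pm x)$, with $a\in C_0^\infty(2,3)$ and $b\in C_0^\infty(3,4)$. After reflecting the second one, we can apply Lemma \ref{ground} with $r=3$. So their ground state eigenvalues also differ for every $h>0$, for any nonzero bumps $a,b\geq0$.
\end{rem}

\section{Squares of eigenfunctions}\label{squares}

Let $u$ be a real solution of $-h^2u''+Vu=\lambda u$ on an interval, and put $w=u^2$. Differentiating two and three times, we find
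\begin{align}
h^2w''&=2h^2(u')^2+2(V-\lambda)w,\label{second}\\
h^2w'''&=4(V-\lambda)w'+2V'w.\label{third}
\end{align}
These identities are classical. The second goes back to Appell \cite{A}, and its integrated form is one of the hypervirial relations \cite{H}. Each identity lets us gain a factor $h^2$ in $\int gw\,dx$ by changing the test function $g$.

We begin with the classically forbidden region, where the estimate is a weak form of the familiar exponential decay.

\begin{lem}\label{forbidden}
Suppose that $-h^2u''+Vu=\lambda u$ and $V-\lambda\geq1$ on $(3,4)$, with $u$ real and $\int_3^4u^2\,dx\leq1$. Then for every $g\in C_0^\infty(3,4)$ and $N\geq0$,
\[
\Big|\int gu^2\,dx\Big|\leq Ch^{2N},
\]
where $C$ depends only on $g$ and $N$.
\end{lem}

\begin{proof}
The case $N=0$ is clear. Choose $f\in C_0^\infty(3,4)$ with $f\geq|g|$. By \eqref{second} we have $2w\leq h^2w''$, so
\[
\Big|\int gw\,dx\Big|\leq\int fw\,dx\leq\frac{h^2}{2}\int fw''\,dx=\frac{h^2}{2}\int f''w\,dx .
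\]
Thus the estimate for $(f'',N)$ implies the estimate for $(g,N+1)$, and the lemma follows by induction.
\end{proof}

The last lemma says that a particle passing over the bump $\alpha$ exerts almost no force on it. This is a form of adiabatic invariance to all orders (compare \cite{L}), and the iteration below is of the same type as the Lenard recursion for the KdV hierarchy. Each step of it requires a certain integral to vanish, and for an even bump this is automatic.

\begin{lem}\label{allowed}
Let $\alpha\in C_0^\infty(-1,1)$ be even with $0\leq\alpha\leq1$, and let $\lambda\geq2$. Suppose that $-h^2u''+\alpha u=\lambda u$ on $(-1,1)$, with $u$ real and $\int_{-1}^1u^2\,dx\leq1$. Then for every odd $g\in C_0^\infty(-1,1)$ and $N\geq0$,
\[
\Big|\int gu^2\,dx\Big|\leq Ch^{2N},
\]
where $C$ depends only on $\alpha$, $g$ and $N$.
\end{lem}

\begin{proof}
The function $p=\sqrt{\lambda-\alpha}\geq1$ is smooth and even, and \eqref{third} can be written as $h^2w'''=-4p\,(pw)'$. Put
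\[
f(x)=\frac1{p(x)}\int_{-1}^x\frac{g(y)}{p(y)}\,dy,\qquad\text{so that}\qquad p\,(pf)'=g .
\]
Because $g/p$ is odd, $f$ is even. It vanishes near $-1$, and therefore $f\in C_0^\infty(-1,1)$. Integration by parts now gives
\[
\int gw\,dx=-\int f\,p\,(pw)'\,dx=\frac{h^2}{4}\int fw'''\,dx=-\frac{h^2}{4}\int f'''w\,dx .
\]
The function $Tg:=f'''$ is again odd and in $C_0^\infty(-1,1)$, so we may repeat the step. After $N$ steps,
\[
\Big|\int gw\,dx\Big|=\Big(\frac{h^2}{4}\Big)^{N}\Big|\int(T^Ng)\,w\,dx\Big|\leq\Big(\frac{h^2}{4}\Big)^{N}\|T^Ng\|_\infty .
\]
The operator $T$ does not involve $h$ or $u$, and it involves $\lambda$ only through $1/p$. Since $\lambda-\alpha\geq1$, the function $1/p$ and each of its derivatives are bounded uniformly in $\lambda\geq2$. Hence so is $\|T^Ng\|_\infty$.
\end{proof}

\end{document}
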